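# A short proof that the toric code anyons form Rep D(ℤ₂)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naaijkens proved that the cone-localized string endomorphisms of the toric code on the plane form a braided tensor C\*-category equivalent to $\mathrm{Rep}_f\,\mathcal D(\mathbb Z_2)$. We give a short, self-contained proof. In the joint eigenbasis of the star and plaquette operators, every charge transporter is a finite Pauli operator times a diagonal matrix of signs. The sectors, the localization of intertwiners and the braiding are all read off in this basis. The operator algebra used is the GNS construction, the bicommutant theorem and extension by continuity.

## 1. Introduction

**Previous work.** Kitaev [K] introduced the toric code and its four anyons. Naaijkens [N11] derived their braided category on the infinite plane, in the framework of [DHR, BF], and identified it with $\mathrm{Rep}_f\,\mathcal D(\mathbb Z_2)$. He later proved Haag duality [N12] and showed that there are no further irreducible sectors [N13].

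The method was adapted to abelian groups [FN], to gapped boundaries [W] and to the color code [CJT]. Ogata [O22] constructed the braided category in general from approximate Haag duality. Bols, Hamdan, Naaijkens and Vadnerkar [BHNV] identified it for all finite groups, using Haag duality, amplimorphisms and the classification in [BV]. These works prove more general results with more machinery. To my knowledge, the argument of [N11] has remained the simplest for the original theorem.

**What is new.** The theorem is Naaijkens's, and the contribution here is the proof. It rests on the closed formula (3) for transporters, which leads to the following replacements.

| Step | In [N11] | Here |
|---|---|---|
| Irreducibility and inequivalence | Purity, and the quasi-equivalence criterion for factor states | One eigenvalue equation |
| Transporters | Path independence of states, GNS uniqueness, weak limits of growing loops | Formula (3) |
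| Direct sums | Cone algebras are factors and are not finite; halving of projections | Explicit isometries |
| Statistics | Crossing numbers of approximating loops | Whether a point lies in a wedge |
| Braiding axioms and equivalence | Adapted from DHR theory; the extension to direct sums is left to the reader | One identity, (7), for all objects |

No result from the papers above is assumed. The other results of [N11] (spectral gap, covariance, factor type, split property) are not needed and are not reproved.

**Borrowed ideas.** That closed strings are products of stabilizers goes back to [K]; see [VF] for the homological language on infinite lattices. Diagonalizing the stabilizers is standard in coding theory; see [PP] for the infinite lattice. Formal infinite products of stabilizers appear as detectors of excitations in [S]. The extension in Lemma 7(i) is the argument of [BF, N11]. Lemma 6 is an explicit form of the familiar fact that infinitely many spins in a pure product state generate a type $\mathrm I_\infty$ factor. The functor in Section 5 is the usual multiplicity-space functor.

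## 2. Setting and statement

### The model

Each edge $e$ of $\mathbb Z^2$ carries a spin with Pauli matrices $X_e,Z_e$. Let $\mathfrak A(\Gamma)$ be the C\*-algebra of the spins in a set $\Gamma$ of edges, and $\mathfrak A$ that of all spins.

A *site* is a vertex or a face, a face being located at its centre. For a vertex $s$, let $K_s$ be the product of $X_e$ over the four edges at $s$. For a face $s$, let $K_s$ be the product of $Z_e$ over its four edges. The $K_s$ are commuting self-adjoint unitaries.

The ground state $\omega_0$ is the state with $\omega_0(K_s)=1$ for all $s$ [AFH]. To obtain it, apply $\prod_v(1+K_v)$, over the vertices of a box, to the product vector with all $Z_e=1$. Then normalize and take a weak\* limit point as the box grows. Uniqueness is shown after Lemma 2.

Since $\mathfrak A$ is simple, we identify it with its image in the GNS representation $(\mathcal H,\Omega)$. Thus $K_s\Omega=\Omega$. Put $\mathcal R(\Gamma)=\mathfrak A(\Gamma)''$. For representations $\rho,\sigma$ of $\mathfrak A$ on $\mathcal H$, put
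$$\mathrm{Hom}(\rho,\sigma)=\{T\in B(\mathcal H): T\rho(A)=\sigma(A)T\text{ for all }A\in\mathfrak A\}.$$
We call $\rho$ *localized in* $\Gamma$ if it is the identity on $\mathfrak A(\Gamma^c)$.

### Strings

Let $a=(a_X,a_Z)$ be a pair of sets of edges. Sets are added by symmetric difference. Let $\rho_a$ be the automorphism of $\mathfrak A$ that conjugates by $X_e$ at each $e\in a_X$ and by $Z_e$ at each $e\in a_Z$. Then $\rho_a\rho_b=\rho_{a+b}$, and $\rho_a$ maps every $\mathfrak A(\Gamma)$ onto itself. For a finite pair $f$,
$$\rho_f=\mathrm{Ad}\,W_f,\qquad W_f=\prod_{e\in f_X}X_e\prod_{e\in f_Z}Z_e .$$

Let $\partial a$ consist of the faces bordered by an odd number of edges of $a_X$ and the vertices lying on an odd number of edges of $a_Z$. With $[\,\cdot\,]$ denoting the truth value,
$$\rho_a(K_s)=(-1)^{[s\in\partial a]}K_s.\tag{1}$$

Call $a$ a *string* if $\partial a$ is finite. The *charge* of a finite set of sites is
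$$g=(g_X,g_Z)=(\#\text{faces},\ \#\text{vertices})\bmod 2\ \in\ G:=\mathbb Z_2^2 .$$
The charge $q(a)$ of a string is that of $\partial a$, and *neutral* means of charge $0$. The sets $\partial f$ with $f$ finite are exactly the finite neutral sets: an edge has two ends and two sides, and conversely sites of the same kind can be joined in pairs.

A half-infinite dual path, lattice path or ribbon is a string of charge $(1,0)$, $(0,1)$ or $(1,1)$, respectively. These give the automorphisms $\rho^X,\rho^Z,\rho^Y$ of [N11].

### Cones

Let $D\subset\mathbb R^2$ be a closed sector with angle in $(0,\pi)$. A *cone* with sector $D$ is a set of edges that contains every edge lying in $D$ and no edge disjoint from $D$. This includes the cones of [N11]. Every cone contains strings of all four charges.

Fix a "forbidden" cone $\Xi$, and call a cone *allowed* if it is disjoint from some translate $\Xi+y$, $y\in\mathbb Z^2$. Any two translates contain a third, so the algebras $\mathcal B_y=\mathcal R((\Xi+y)^c)$ form a directed family. The *auxiliary algebra* $\mathcal B\supset\mathfrak A$ is the norm closure of their union.

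Measure directions by their clockwise angle from the axis of $\Xi$. An allowed cone $\Gamma$ then has an open interval of directions $I(\Gamma)\subset(0,2\pi)$. For disjoint allowed cones, write $\Gamma<\Lambda$ if $I(\Gamma)$ precedes $I(\Lambda)$. This is the order of [N11]: turned counterclockwise, $\Gamma$ reaches $\Xi$ before $\Lambda$.

Let $\Lambda$ be any cone. As the definition of the braiding requires, $\Xi$ is taken so that $\Lambda$ is allowed and some allowed cone $\Gamma<\Lambda$ exists.

### The category

A *Cuntz family* is a finite family of operators with $u_i^*u_j=\delta_{ij}$ and $\sum_iu_iu_i^*=1$. The objects of $\Delta(\Lambda)$ are the direct sums
$$\rho=\sum_{i=1}^n u_i\,\rho_{a_i}(\cdot)\,u_i^*,\tag{2}$$
where the $a_i$ are strings in $\Lambda$ and $(u_i)$ is a Cuntz family in $\mathcal R(\Lambda)$. They are localized in $\Lambda$. The morphism spaces are the spaces $\mathrm{Hom}(\rho,\sigma)$.

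In [N11] the summands are given by single paths. Allowing all strings makes the objects literally closed under composition, and by part 1 of the theorem it adds no isomorphism classes. As usual, zero objects are omitted or formally adjoined.

Objects will be extended to endomorphisms of $\mathcal B$ that are normal on each $\mathcal B_y$. The tensor product is
$$\rho\otimes\sigma=\rho\sigma,\qquad T\otimes T'=T\rho(T')\quad\text{for }T\in\mathrm{Hom}(\rho,\rho').$$
For the braiding, choose an allowed cone $\Gamma<\Lambda$ and a unitary $V\in\mathcal B$ such that $\mathrm{Ad}\,V\circ\sigma$ is localized in $\Gamma$. Put
$$\varepsilon_{\rho,\sigma}=V^*\rho(V).$$

**Theorem** (Naaijkens).

1. *For strings $a,b$, the representation $\rho_a$ is irreducible, and $\rho_a\cong\rho_b$ if and only if $q(a)=q(b)$.*
2. *All morphisms of $\Delta(\Lambda)$ lie in $\mathcal R(\Lambda)$. Every object is unitarily equivalent to a representation localized in any prescribed cone.*
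3. *The tensor product and braiding are well defined and make $\Delta(\Lambda)$ a braided tensor C\*-category. There is a unitary braided tensor equivalence*
$$\Delta(\Lambda)\simeq\mathrm{Rep}_f\,\mathcal D(\mathbb Z_2).$$

## 3. The transporters

For any set $S$ of sites, finite or infinite, define
$$\delta S=\big(\{\text{edges with exactly one endpoint in }S\},\ \{\text{edges bordering exactly one face in }S\}\big).$$
The map $\delta$ is additive, and $W_{\delta S}=\prod_{s\in S}K_s$ for finite $S$. Complementing $S$ among the vertices, or among the faces, does not change $\delta S$.

**Lemma 1.** *If $\partial c=\emptyset$, then $c=\delta S$ for some $S$, which can be taken finite if $c$ is finite. Every neutral string has the form $f+\delta S$ with $f$ finite.*

*Proof.* If $\partial c=\emptyset$, then every face boundary, and hence every closed lattice path, uses $c_X$ an even number of times. Put a vertex in $S$ if the paths to it from the origin use $c_X$ an odd number of times. Choose the faces of $S$ in the same way, using $c_Z$ and the dual lattice. Then $c=\delta S$.

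If $c$ is finite, membership in $S$ is constant on the vertices outside a large box, and likewise on the faces. Complementing where necessary makes $S$ finite.

For a neutral string $c$, choose a finite $f$ with $\partial f=\partial c$ and apply the first claim to $c+f$. ∎

**Lemma 2.** *$\mathcal H$ has an orthonormal basis $|N\rangle$, indexed by the finite neutral sets of sites, with $K_s|N\rangle=(-1)^{[s\in N]}|N\rangle$.*

*Proof.* The unit vectors $W_f\Omega$ span a dense subspace. By (1), $W_f\Omega$ has the stated eigenvalues for $N=\partial f$, so vectors with different $\partial f$ are orthogonal. If $\partial f=\partial f'$, then $f'=f+\delta S$ with $S$ finite. Hence $W_{f'}\Omega=\pm W_fW_{\delta S}\Omega=\pm W_f\Omega$. ∎

In particular $\omega_0(W_f)=[\partial f=\emptyset]$, so $\omega_0$ is unique.

For an arbitrary set $S$ of sites, define the diagonal unitary
$$U_S|N\rangle=(-1)^{|S\cap N|}|N\rangle .$$
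If finite sets $S_n$ increase to $S$, then $U_{S_n}=\prod_{s\in S_n}K_s$ converges strongly to $U_S$, since it eventually agrees with $U_S$ on each basis vector. For local $A$ and large $n$ we have $U_{S_n}A=\rho_{\delta S}(A)U_{S_n}$. Therefore $\mathrm{Ad}\,U_S=\rho_{\delta S}$.

**Proposition 3.** *If $q(a)\ne q(b)$, then $\mathrm{Hom}(\rho_a,\rho_b)=0$. If $q(a)=q(b)$, write $a+b=f+\delta S$ with $f$ finite. Then*
$$\mathrm{Hom}(\rho_a,\rho_b)=\mathbb C\,W_fU_S.\tag{3}$$

*Proof.* Put $c=a+b$. An operator $T$ lies in $\mathrm{Hom}(\rho_a,\rho_b)$ exactly when $TA=\rho_c(A)T$ for all $A\in\mathfrak A$. Such a $T$ is determined by $T\Omega$, and taking $A=K_s$ gives
$$K_s\,T\Omega=(-1)^{[s\in\partial c]}\,T\Omega .$$
By Lemma 2, $T\Omega$ is a multiple of $|\partial c\rangle$ if $c$ is neutral, and is zero otherwise. In the neutral case, $W_fU_S$ implements $\rho_f\rho_{\delta S}=\rho_c$. ∎

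This proves part 1 of the theorem.

To localize the operator (3) we need one fact of plane geometry. Call two edges *adjacent* if they meet at a right angle. Adjacent edges share a vertex and a face.

**Lemma 4.** *Let $\Gamma$ be a cone or the complement of a cone, and let $\Phi$ be a finite set of edges. Then all but finitely many edges of $\Gamma$ lie in one adjacency component of $\Gamma\setminus\Phi$.*

*Proof.* Let $\Theta$ be the sector or its complement, respectively. Every edge lying in $\Theta$ belongs to $\Gamma$, and every edge of $\Gamma$ meets $\Theta$. We work so far from the apex that $\Phi$ is out of reach and $\Theta$ agrees with a half-plane on each disc of radius $10$.

There, an edge $e\in\Gamma$ has an endpoint $v\in\Theta$. One of the four $2\times2$ squares with corner $v$ lies in $\Theta$ and has its opposite corner at distance at least $2$ from $\Theta^c$. The edges in this square connect $e$ to that corner.

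Any two such corners are joined by a curve that stays far from the apex and at distance at least $2$ from $\Theta^c$: follow circles about the apex to the bisector of $\Theta$, and join the two arcs along the bisector. The closed faces meeting this curve lie in $\Theta$, and their edges complete the connection. ∎

**Proposition 5.** *Let $\Gamma$ be a cone or the complement of a cone. If $a,b$ are strings and $a+b$ has no edge in $\Gamma$, then $\mathrm{Hom}(\rho_a,\rho_b)\subset\mathcal R(\Gamma^c)$.*

*Proof.* By Proposition 3 we may assume $a+b=f+\delta S$ with $f$ finite. An edge of $\Gamma$ that does not occur in $f$ does not occur in $\delta S$. So the indicator of $S$ takes a single value on its two endpoints and a single value on its two faces. Adjacent edges of this kind carry the same pair of values. By Lemma 4, the pair is the same for all but finitely many edges of $\Gamma$. After complementing, it is $(0,0)$.

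Now only finitely many $s\in S$ have $K_s\notin\mathfrak A(\Gamma^c)$. Remove this finite set $S_0$ from $S$, and add $\delta S_0$ to $f$. Then $U_S\in\mathcal R(\Gamma^c)$. Moreover $\delta S$ has no edge in $\Gamma$, so neither has $f=a+b+\delta S$. Hence $W_fU_S\in\mathcal R(\Gamma^c)$. ∎

## 4. The tensor category

**Lemma 6.** *For every cone $\Gamma$ and every $n\ge1$, the algebra $\mathcal R(\Gamma)$ contains a Cuntz family of size $n$.*

*Proof.* Choose vertices $v_1,v_2,\dots$ whose stars are disjoint and lie in $\Gamma$, and an edge $e_k$ at each $v_k$. Let $\mathcal F$ be the set of finite subsets of $\mathbb N$. The operators
$$P=\prod_k\tfrac12(1+K_{v_k}),\qquad Z_M=\prod_{k\in M}Z_{e_k}\quad(M\in\mathcal F)$$
lie in $\mathcal R(\Gamma)$. The operator $Z_MPZ_M$ projects onto the span of those $|N\rangle$ with $\{k:v_k\in N\}=M$. These projections are therefore orthogonal with sum $1$. For any bijection $\pi:\{1,\dots,n\}\times\mathcal F\to\mathcal F$, the strong sums
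$$u_i=\sum_{M\in\mathcal F} Z_{\pi(i,M)}\,P\,Z_M$$
form a Cuntz family. ∎

**Lemma 7.** *Let $a$ be a string.*

*(i) $\rho_a$ extends uniquely to an automorphism of $\mathcal B$ that is normal on each $\mathcal B_y$. The extensions preserve $\mathcal R(\Lambda)$ and satisfy $\rho_a\rho_b=\rho_{a+b}$.*

*(ii) If $a$ has no edge in an allowed cone $\Gamma$, then $\rho_a$ fixes every $T\in\mathcal B$ that commutes with $\mathfrak A(\Gamma^c)$.*

*Proof.* (i) Choose a string $a_y$ in $\Xi+y$ of charge $q(a)$. By Proposition 3, some unitary $Q_y$ implements $\rho_{a+a_y}$. On $\mathfrak A((\Xi+y)^c)$ we have $\mathrm{Ad}\,Q_y=\rho_a$, so $\mathrm{Ad}\,Q_y$ extends this restriction of $\rho_a$ to a normal automorphism of $\mathcal B_y$. Normal extensions are unique. Hence they are compatible as $y$ varies and obey the group law. They preserve $\mathcal R(\Lambda)$ because $\rho_a$ preserves $\mathfrak A(\Lambda)$. Extend them to $\mathcal B$ by norm continuity.

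(ii) If $\Xi+y$ is disjoint from $\Gamma$, then $Q_y\in\mathcal R(\Gamma^c)$ by Proposition 5, so $Q_y$ commutes with $T$. For $T'\in\mathcal B_y$ this gives
$$\|\rho_a(T)-T\|=\|\rho_a(T-T')+Q_y(T'-T)Q_y^*\|\le2\|T-T'\|.$$
As $y$ varies, such $T'$ are dense in $\mathcal B$. ∎

Let $\rho=\sum_iu_i\rho_{a_i}(\cdot)u_i^*$ and $\sigma=\sum_jw_j\rho_{b_j}(\cdot)w_j^*$ be objects.

*Morphisms.* If $T\in\mathrm{Hom}(\rho,\sigma)$, then $w_j^*Tu_i\in\mathrm{Hom}(\rho_{a_i},\rho_{b_j})$. This space lies in $\mathcal R(\Lambda)$, by Proposition 5 with $\Gamma=\Lambda^c$. Hence $T=\sum_{i,j}w_j(w_j^*Tu_i)u_i^*\in\mathcal R(\Lambda)$.

*Transport.* Given a cone $\Gamma$, choose strings $b_j'$ in $\Gamma$ with $q(b_j')=q(b_j)$, unitaries $T_j\in\mathrm{Hom}(\rho_{b_j},\rho_{b_j'})$, and a Cuntz family $(w_j')$ in $\mathcal R(\Gamma)$. Then $V=\sum_jw_j'T_jw_j^*$ is unitary, and $\mathrm{Ad}\,V\circ\sigma=\sum_j w_j'\rho_{b_j'}(\cdot)w_j'^{\,*}$ is localized in $\Gamma$. This proves part 2. If $\Gamma$ is allowed, then $V\in\mathcal B$, by Proposition 5 applied to a translate of $\Xi$ disjoint from $\Lambda\cup\Gamma$. So the unitaries needed to define $\varepsilon$ exist.

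*Tensor product.* By Lemma 7(i), formula (2) extends each object to $\mathcal B$. The extension is normal on each $\mathcal B_y$, so it is unique, and intertwining relations persist on $\mathcal B$. The composite $\rho\sigma$ is again of the form (2), with strings $a_i+b_j$ and Cuntz family $u_i\rho_{a_i}(w_j)$. Thus $\Delta(\Lambda)$ is a strict tensor C\*-category of endomorphisms of $\mathcal B$.

## 5. The braided equivalence

Put $\chi(g,h)=(-1)^{g_Xh_Z}$ for $g,h\in G$.

### The sign

**Lemma 8.** *There are strings $a_g$ in $\Lambda$, with $q(a_g)=g$ and $a_g+a_h=a_{g+h}$, such that the automorphisms $\tau_g=\rho_{a_g}$ have the following property. For every allowed cone $\Gamma<\Lambda$ and every $h\in G$, there is a unitary $V_h\in\mathcal B$ such that $\mathrm{Ad}\,V_h\circ\tau_h$ is localized in $\Gamma$ and*
$$\tau_g(V_h)=\chi(g,h)\,V_h\qquad(g\in G).\tag{4}$$

*Proof.* Let $L_\theta$ be the ray from $o=(\frac14,\frac14)$ in direction $\theta$. We use only rays that miss all vertices and face centres, which excludes countably many $\theta$. Define
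$$x_\theta=(\{\text{edges crossed by }L_\theta\},\ \emptyset),\qquad z_\theta=(\emptyset,\ \{\text{edges whose duals are crossed by }L_\theta\}).$$
Each of these edges lies within distance $1$ of its crossing point. Let $x^r_\theta,z^r_\theta$ be the tails that keep only the crossings at distance greater than $r$ from $o$. Then $\partial x_\theta^r$ is one face and $\partial z_\theta^r$ is one vertex. Both are within distance $1$ of the point of $L_\theta$ at radius $r$.

Fix $\alpha<\beta$ in $I(\Lambda)$. Take $r$ so large that, from radius $r$ on, each of $L_\alpha,L_\beta$ is at distance greater than $2$ from:

- the other ray;
- the complement of the sector of $\Lambda$;
- every $L_\varphi$ with $\varphi\notin I(\Lambda)$.

Put $a_g=g_X\,x_\alpha^r+g_Z\,z_\beta^r$.

Given $\Gamma<\Lambda$, choose $\varphi\in I(\Gamma)$, so that $\varphi<\alpha<\beta$. Choose $t$ such that $x_\varphi^t$ and $z_\varphi^t$ lie in $\Gamma$. Using wedges with apex $o$, let
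$$S=\{\text{vertices in the wedge }(\varphi,\alpha)\},\qquad S'=\{\text{faces in the wedge }(\varphi,\beta)\}.$$
Then $\delta S=x_\alpha+x_\varphi$ and $\delta S'=z_\beta+z_\varphi$. Hence
$$x^r_\alpha+x^t_\varphi=f+\delta S,\qquad z^r_\beta+z^t_\varphi=f'+\delta S',$$
where $f$ and $f'$ are the sums of the discarded initial pieces. Define
$$V_h=(W_fU_S)^{h_X}\,(W_{f'}U_{S'})^{h_Z}.$$
Then $\mathrm{Ad}\,V_h\circ\tau_h$ is the automorphism of the string $h_Xx_\varphi^t+h_Zz_\varphi^t$, which lies in $\Gamma$.

Some translate $\Xi+y$ stays at distance greater than $2$ from the wedge $(\varphi,\beta)$. Thus $U_S$ and $U_{S'}$ are strong limits of finite products of operators $K_s\in\mathcal B_y$, and $V_h\in\mathcal B$. The vertex $\partial z_\beta^r$ is not in $S$, while the face $\partial x_\alpha^r$ is in $S'$. By (1) and normality,
$$\tau_g(U_S)=U_S,\qquad \tau_g(U_{S'})=(-1)^{g_X}U_{S'}.$$
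Finally, by the choice of $r$, the pair $f$ shares no edge with $z_\beta^r$, and $f'$ shares none with $x_\alpha^r$. So $\tau_g$ fixes $W_f$ and $W_{f'}$, and (4) follows. ∎

### The target category

As a Hopf \*-algebra, $\mathcal D(\mathbb Z_2)=C(\mathbb Z_2)\otimes\mathbb C[\mathbb Z_2]$. Let $p_0,p_1$ be the point projections in the first factor and $\gamma$ the group generator in the second. The R-matrix is $p_0\otimes1+p_1\otimes\gamma$.

In a unitary module, say that $\xi$ has degree $g$ if $p_{g_X}\xi=\xi$ and $\gamma\xi=(-1)^{g_Z}\xi$. Degrees add in tensor products. So $\mathrm{Rep}_f\,\mathcal D(\mathbb Z_2)$ is the category of finite-dimensional $G$-graded Hilbert spaces, with braiding
$$c(\xi\otimes\eta)=\chi(g,h)\,\eta\otimes\xi\qquad(\deg\xi=g,\ \deg\eta=h).\tag{5}$$

### The functor

Define
$$F(\rho)=\bigoplus_{g\in G}\mathrm{Hom}(\tau_g,\rho),\qquad F(T)\xi=T\xi ,$$
with inner product $\langle\xi,\xi'\rangle1=\xi^*\xi'$ on each summand. This is a linear \*-functor.

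In (2), multiply $u_i$ on the right by a unitary in $\mathrm{Hom}(\tau_{g_i},\rho_{a_i})$, where $g_i=q(a_i)$. This gives a Cuntz family $\xi_i\in\mathrm{Hom}(\tau_{g_i},\rho)$. It is an orthonormal basis of $F(\rho)$, by Proposition 3 and the expansion $\xi=\sum_i\xi_i(\xi_i^*\xi)$.

Let $\eta_j\in\mathrm{Hom}(\tau_{h_j},\sigma)$ be such a family for $\sigma$. By Proposition 3 again, the morphisms $\rho\to\sigma$ are exactly the sums $\sum t_{ji}\,\eta_j\xi_i^*$ with scalars $t_{ji}$ that vanish unless $g_i=h_j$. The functor $F$ sends this morphism to the matrix $(t_{ji})$, so it is fully faithful. By Lemma 6 every list of degrees occurs, so it is essentially surjective.

Since $\tau_g\tau_h=\tau_{g+h}$, the tensor product of morphisms defines a degree-preserving map
$$J_{\rho,\sigma}:F(\rho)\otimes F(\sigma)\to F(\rho\sigma),\qquad \xi\otimes\eta\mapsto\xi\,\tau_g(\eta)\quad(\deg\xi=g).\tag{6}$$
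It sends the basis $\xi_i\otimes\eta_j$ to the Cuntz family $\xi_i\tau_{g_i}(\eta_j)$, so it is unitary. It is natural, associative and unital because the tensor product of morphisms is, and $F(\mathrm{id})=\mathbb C$. Thus $(F,J)$ is a unitary tensor equivalence. In particular, $\Delta(\Lambda)$ has direct sums, subobjects and conjugates.

### The braiding

Let $\Gamma$ and $V$ be any choice permitted in the definition of $\varepsilon_{\rho,\sigma}$. We claim that, for all $\xi\in\mathrm{Hom}(\tau_g,\rho)$ and $\eta\in\mathrm{Hom}(\tau_h,\sigma)$,
$$V^*\rho(V)\;\xi\,\tau_g(\eta)=\chi(g,h)\;\eta\,\tau_h(\xi).\tag{7}$$

Take $V_h$ from Lemma 8. The operator $V\eta V_h^*\in\mathcal B$ intertwines two representations localized in $\Gamma$, so it commutes with $\mathfrak A(\Gamma^c)$. By Lemma 7(ii), $\tau_g$ fixes it. Together with (4), this gives
$$\tau_g(V\eta)=\chi(g,h)\,V\eta .$$
Also, $\mathrm{Ad}\,V\circ\sigma$ is the identity on $\mathfrak A(\Lambda)$, and hence by normality on $\mathcal R(\Lambda)$. Since $\xi\in\mathcal R(\Lambda)$, we get $V^*\xi V=\sigma(\xi)$. Therefore
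$$V^*\rho(V)\,\xi\,\tau_g(\eta)=V^*\xi\,\tau_g(V\eta)=\chi(g,h)\,V^*\xi V\eta=\chi(g,h)\,\sigma(\xi)\eta=\chi(g,h)\,\eta\,\tau_h(\xi),$$
which is (7).

Applying (7) to the Cuntz family $\xi_i\tau_{g_i}(\eta_j)$ yields
$$\varepsilon_{\rho,\sigma}=\sum_{i,j}\chi(g_i,h_j)\;\eta_j\tau_{h_j}(\xi_i)\,\big(\xi_i\tau_{g_i}(\eta_j)\big)^* .$$
So $\varepsilon_{\rho,\sigma}$ is a unitary in $\mathrm{Hom}(\rho\sigma,\sigma\rho)$ that does not depend on $\Gamma$ or $V$. By (5) and (6), identity (7) says precisely that
$$F(\varepsilon_{\rho,\sigma})\,J_{\rho,\sigma}=J_{\sigma,\rho}\,c .$$
Since $F$ is a faithful tensor functor, $\varepsilon$ inherits naturality and both hexagon identities from $c$. The same equation says that $F$ is braided. This proves part 3 and completes the proof of the theorem. ∎

The statistics follow at once. We have $\tau_g\tau_h=\tau_{g+h}$, and taking $\xi=\eta=1$ in (7) gives $\varepsilon_{\tau_g,\tau_h}=(-1)^{g_Xh_Z}$. So the $X$ and $Z$ excitations are bosons with mutual monodromy $-1$, and their composite $Y$ is a fermion.
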